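\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cN{\mathcal N}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\PP{\mathbb P}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}
\title{The Accola--Maclachlan problem in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
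Let $\mu(g)$ be the largest number of automorphisms of a curve of genus $g$. In characteristic zero, Accola and Maclachlan proved that $\mu(g)\ge 8(g+1)$, with equality for infinitely many $g$. Oort asked for the analogue in positive characteristic. We show that in characteristic two the sharp constant is $4$: one has $\mu(g)\ge 4(g+1)$ and $\liminf \mu(g)/g=4$. More precisely, for every $v\ge1$ there are infinitely many $g$ with $\mu(g)=(4+2^{1-v})g$, and in these genera the extremal curve is unique. The proof rests on a restriction on non-integral upper ramification jumps, which we obtain from the $\ell$-adic Fourier transform.
\end{abstract}

\maketitle

\section{Introduction}\label{intr}

Let $K$ be an algebraically closed field of characteristic $p\ge0$. By a curve we mean a non-singular irreducible projective curve over $K$. For $g\ge2$, let $\mu(g)$ be the maximum of $|\aut(\cX)|$ over all curves $\cX$ of genus $g$. If $p=0$, then
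$$
8(g+1)\le\mu(g)\le84(g-1),
$$
and each bound is attained infinitely often. The upper bound is Hurwitz's. The lower bound and its sharpness are due to Accola \cite{Ac} and Maclachlan \cite{Mac}. For $p>0$ the upper bound has a well-known replacement, due to Stichtenoth \cite{St}. Concerning the lower bound, Oort \cite[Question 9.3]{Oort} asked whether there is a polynomial $M_p$ such that $\mu(g)\ge M_p(g)$ for all $g\ge 2$, with equality infinitely often, and whether this polynomial is $8(g+1)$.

The question belongs to the problem of finding all automorphism groups in a given genus. That problem motivated the work of Arakelian and Speziali \cite{AS}, who, following Homma \cite{Ho}, studied curves with an automorphism of prime order at least $g-1$. Large cyclic groups, and groups with a cyclic subgroup of index two, were later treated in \cite{DGT1,DGT2} for odd $p$ and by Timpanella \cite{Ti} for $p=2$. In characteristic two, Timpanella showed that a group of order greater than $4g+4$ with a cyclic subgroup of index two occurs only on the curves
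\begin{equation}\label{eq:family}
\cX_{n,h}:\ Y^n=X^h+X^{-h},\qquad n,h\ge3\ \text{odd and coprime}.
\end{equation}
Here $2g=h(n-1)$, and the group is $C_n\times D_h$, where $D_h$ is dihedral of order $2h$. Its order is $4g+2h$.

These results start from an assumption on the structure of the group. To bound $\mu(g)$ from above one has to control all groups. This is what we do, for infinitely many genera, when $p=2$.

\begin{theorem}\label{thm:class}
Let $p=2$, $v\ge1$ and $\varepsilon>0$. There are infinitely many $g\equiv2^v\pmod{2^{v+1}}$, coprime to $2^{v+1}+1$, with the following property. If $\cX$ has genus $g$ and $G\le\aut(\cX)$ has order at least $(4+\varepsilon)g$, then $\cX\cong\cX_{n,h}$ and $G\cong C_n\times D_h$ for some $n,h$ as in \eqref{eq:family}.
\end{theorem}

This determines the constant in the Accola--Maclachlan theorem.

\begin{theorem}\label{thm:main}
Let $p=2$. Then $\mu(g)\ge4(g+1)$ for every $g\ge2$, and
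$$
\liminf_{g\to\infty}\frac{\mu(g)}{g}=4 .
$$
More precisely, for every $v\ge1$ there are infinitely many $g$ such that $\mu(g)=(4+2^{1-v})g$ and the only curve attaining this value is
$$
Y^{2^{v+1}+1}=X^{g/2^v}+X^{-g/2^v}.
$$
\end{theorem}

Thus Oort's second question has a negative answer for $p=2$, and $M_2(T)$, if it exists, is $4T+c$ with $c\ge4$. We do not decide whether it exists. In Section \ref{remarks} we show that equality could hold only on a very thin set of genera.

The classical proof uses the fact that, in characteristic zero, the values of $(2g-2)/|G|$ below a given bound are easily listed. With wild ramification there is no such list. The hardest groups are those fixing a point, since the genus then depends on a ramification filtration of unbounded length. Our main tool, proved in Section \ref{jumps} for every $p>0$, says that an upper jump with a large denominator forces the corresponding lower jump to be small. In Section \ref{stab} we deduce a $2$-adic obstruction for the genus of a big action in the sense of Lehr and Matignon \cite{LM}. We also show there that the other relevant stabilizers have few possible differents. In Section \ref{good} a sieve produces genera avoiding all of these. Theorems \ref{thm:class} and \ref{thm:main} are proved in Section \ref{groups}. The proofs use two consequences of the classification of finite simple groups.

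\section{Background and preliminary results}\label{background}

We refer to \cite[Chapter 11]{HKT} for automorphisms of curves and to \cite[Chapters IV and VI]{Se} for ramification groups. From now on $p>0$. For odd $c$, $\ord_c(2)$ is the order of $2$ modulo $c$.

\subsection{One-point stabilizers}
Let $G$ be a finite subgroup of $\aut(\cX)$ and $P\in\cX$. The stabilizer of $P$ is $I=Q\rtimes C$, where $|Q|=p^\kappa$ and $C$ is cyclic of order $n$ prime to $p$. The point is \emph{wild} if $Q\ne1$ and \emph{tame} otherwise. Its different exponent is
$$
d_P=|I|-1+m,\qquad\text{where } m=\sum_{i\ge1}\big(|G_P^{(i)}|-1\big).
$$
Transitivity of the different in $\cX\to\cX/C\to\cX/I$ gives $d_P\equiv-1\pmod n$, so $n\mid m$.

Let $b_1<\dots<b_s$ be the positive lower jumps. Put $Q_i=G_P^{(b_i)}$, $Q_{s+1}=1$, $|Q_i:Q_{i+1}|=p^{k_i}$ and $\kappa_i=k_1+\dots+k_i$. With $u_0=b_0=\kappa_0=0$, the upper jumps of $Q$ are
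$$
u_i=u_{i-1}+p^{-\kappa_{i-1}}(b_i-b_{i-1}).
$$
The quotient $I/Q_{i+1}$ has lower jumps $b_1,\dots,b_i$. Its invariant $m$ is therefore
\begin{equation}\label{eq:m}
m_i=\sum_{j\le i}(p^{\kappa_j}-p^{\kappa_{j-1}})u_j=p^{\kappa_i}u_i-b_i=p^{\kappa_i}u_{i+1}-b_{i+1},
\end{equation}
the last expression being valid for $i<s$. We have $m_s=m$, and $n\mid m_i$ for all $i$.

The numbers $\sigma_i=u_i/n$ are the positive upper jumps of $I$. We call them the \emph{slopes} at $P$. The slopes of a quotient cover are among them. In particular, by the Hasse--Arf theorem, $\sigma_s\ge1$ if $I$ has a quotient of order $p$.

Write the denominator of $\sigma_i$ as $c_ip^{e_i}$ with $p\nmid c_i$. Then $p^{e_i}$ is the denominator of $u_i$. Since $n\mid m_{i-1}$, \eqref{eq:m} gives $c_i=n/\gcd(n,b_i)$. By \cite[IV, \S2]{Se}, $Q_i/Q_{i+1}$ is a central subgroup of $Q/Q_{i+1}$, and it embeds in $(K,+)$ in such a way that a generator of $C$ acts as multiplication by a primitive $c_i$-th root of unity. Hence
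\begin{equation}\label{eq:c}
c_i\mid\gcd(n,\,p^{k_i}-1).
\end{equation}
Let $\rho$ be an irreducible representation of $Q/Q_{i+1}$ that is non-trivial on $Q_i$. Its Swan conductor $\Sw(\rho)=u_i\dim\rho$ is an integer, so $p^{e_i}\mid\dim\rho$. As $Q_i$ acts by scalars, $(\dim\rho)^2\le|Q:Q_i|$. Thus
\begin{equation}\label{eq:e}
2e_i\le\kappa_{i-1}.
\end{equation}
All of this applies to any finite Galois extension of $K((T))$.

\subsection{The Riemann--Hurwitz formula}
Put $w=w_P=(m-1)/|I|$. Let $\bar g$ be the genus of $\cX/G$, and let $P_1,\dots,P_t$ represent the short orbits of $G$. Then
\begin{equation}\label{eq:RH}
\delta:=\frac{2g-2}{|G|}=2\bar g-2+\sum_{i=1}^t(1+w_{P_i}).
\end{equation}
At a tame point $w=-1/n$. At a wild point with $p=2$, \eqref{eq:m} gives $m\ge2^{\kappa-1}u_s+2^{\kappa-1}-1$, so
\begin{equation}\label{eq:w}
w\ \ge\ \frac{\sigma_s}{2}+\frac1n\Big(\frac12-2^{1-\kappa}\Big)\ \ge\ \frac{1-2^{1-\kappa}}{n}\ \ge\ 0 .
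\end{equation}
In particular $w\ge\sigma_s/2-1/|I|$. For $p=2$ every $d_P$ is even, because the derivative of a power series involves only even powers.

A tame cyclic cover of a curve cannot have exactly one branch point, and $\PP^1$ has no non-trivial unramified cover. This gives the following fact, which will be used freely.

\begin{lemma}\label{lem:tame}
Let $p=2$ and $\bar g=0$. The odd part of $G^{\ab}$ is generated by the images of any $t-1$ of the groups $G_{P_i}$. In particular, an odd prime dividing $|G^{\ab}|$ divides at least two of the numbers $|G_{P_i}|$.
\end{lemma}

\subsection{Results from group theory and number theory}

\begin{theorem}[Aschbacher \cite{Asch}]\label{thm:thin}
A non-abelian finite simple group whose Sylow subgroups of odd order are cyclic is one of $\PSL(2,\ell)$ with $\ell$ prime, $\SL(2,2^k)$, $\Sz(2^k)$ and $J_1$.
\end{theorem}

Indeed, such a group is thin, and one inspects the list in \cite{Asch}. Each of these groups has a cyclic outer automorphism group.

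\begin{theorem}[Feit, Jones \cite{Jo}]\label{thm:jones}
A non-solvable primitive group of degree $d$ with a regular cyclic subgroup is one of the following: $\mathrm{Alt}_d$ or $\mathrm{Sym}_d$; a group between $\PGL(k,q)$ and $\mathrm{P\Gamma L}(k,q)$, with $d=(q^k-1)/(q-1)$; $\PSL(2,11)$ or $\mathrm M_{11}$, with $d=11$; $\mathrm M_{23}$, with $d=23$.
\end{theorem}

\begin{lemma}\label{lem:sylow}
Let $\ell$ be an odd prime, and let the finite group $G$ have a cyclic Sylow $\ell$-subgroup $S$.
\begin{enumerate}
\item[(i)] If $G$ has a central chief factor of order $\ell$, then $G$ has a normal $\ell$-complement, so that $S$ embeds in $G^{\ab}$.
\item[(ii)] Let $I=Q\rtimes C\le G$, where $Q$ is a $2$-group and $C\ge S$ is cyclic. If $I$ maps onto $G^{\ab}$ and $G$ has a chief factor of order $\ell$, then $S$ embeds in $G^{\ab}$.
\item[(iii)] If $G/N$ is non-abelian simple of order divisible by $\ell$, then $\ell\nmid|N|$.
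\end{enumerate}
\end{lemma}
\begin{proof}
(i) An automorphism of $S$ of order prime to $\ell$ is trivial if it is trivial on a non-trivial section. Hence $N_G(S)=C_G(S)$, and Burnside's theorem applies.

(ii) The chief factor is covered by a subgroup of $C$, and $[I,C]\le Q$. So $I$ centralizes it. As $G$ acts on it through $G^{\ab}$, it is central. Now use (i).

(iii) Suppose that $S_0=S\cap N\ne1$. By the Frattini argument $N_G(S_0)$ maps onto $G/N$. So does $C_G(S_0)$, since $N_G(S_0)/C_G(S_0)$ is abelian. By (i), $C_G(S_0)$ has a normal $\ell$-complement. Then so has $G/N$, which is absurd.
\end{proof}

\begin{theorem}[Bourgain \cite{Bo}]\label{thm:bourgain}
For every $\beta>0$ there is $\beta'>0$ with the following property. If $c$ is large and $H\le(\mathbb Z/c\mathbb Z)^*$ has order greater than $c^\beta$, then $\big|\sum_{h\in H}e^{2\pi i\xi h/c}\big|\le c^{-\beta'}|H|$ for every $\xi$ coprime to $c$.
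\end{theorem}

\section{On non-integral ramification jumps}\label{jumps}

In this section $p$ is any prime, and the notation is that of Section \ref{background}. The inequality $b_i\le u_ip^{\kappa_{i-1}}$ is immediate from \eqref{eq:m}. We show that one gains the whole denominator of $u_i$.

\begin{theorem}\label{thm:jump}
For every $i$ one has $b_i\le u_i\,p^{\kappa_{i-1}-e_i}$.
\end{theorem}

Equality occurs, for instance, for the quaternion group acting on $Y^2+Y=X^3$. There $b_2=3$, $u_2=3/2$ and $\kappa_1=2$.

The theorem will follow from the next proposition. For local fields with finite residue field, the conductor appearing in it can be computed from the formula of Bushnell, Henniart and Kutzko \cite{BHK} and the local Langlands correspondence. That formula suggested the statement. We give a geometric proof.

\begin{proposition}\label{prop:swan}
Let $\rho$ be an irreducible representation of $Q$ of degree $R$ and Swan conductor $S$. Suppose that $S/R=a/p^e$ with $e\ge1$ and $p\nmid a$. Then
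$$
\Sw(\End\rho)\ge RS\,(1-p^{-e}).
$$
\end{proposition}
\begin{proof}
Fix a prime $\ell\ne p$ and use coefficients in $\overline{\mathbb Q}_\ell$. By Harbater \cite{Ha}, the local extension with group $Q$ is the completion at $0$ of a $Q$-cover of $\PP^1$ unramified outside $0$. So $\rho$ defines an irreducible lisse sheaf $\cF$ on $\PP^1\setminus\{0\}$, with local monodromy $\rho$ at $0$.

The Fourier transform of the middle extension of $\cF$ to $\mathbb A^1$ is the middle extension of an irreducible lisse sheaf $\cG$ on $\mathbb G_m$. By Laumon's stationary phase principle (\cite[\S2]{La}; see also \cite[\S\S7.3--7.5]{K1}), it has the following local monodromy.
\begin{itemize}
\item At $\infty$ it is the local Fourier transform $\rho'$ of $\rho$. This is irreducible, of degree $R+S$ and Swan conductor $S$.
\item At $0$, its quotient by the invariants is the local Fourier transform of the monodromy of $\cF$ at $\infty$. This quotient is thus trivial of degree $R$.
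\end{itemize}
Hence the monodromy of $\cG$ at $0$ is tame, and is generated by an element $U$ such that $(U-1)^2=0$ and $U-1$ has rank $R$. The centralizer of $U$ has dimension $R^2+S^2$.

By a theorem of Katz \cite[Theorem 3.0.2]{K2}, the Fourier transform preserves the index of rigidity: $\chi(\PP^1,j_*\End\cF)=\chi(\PP^1,j_*\End\cG)$, where $j$ denotes the relevant open immersion. By the Grothendieck--Ogg--Shafarevich formula and Schur's lemma, this reads
$$
R^2-\Sw(\End\rho)+1=-\Sw(\End\rho')+(R^2+S^2)+1 .
$$
Therefore $\Sw(\End\rho)=\Sw(\End\rho')-S^2$.

The slope of $\rho'$ is $S/(R+S)=a/c$, where $c=a+p^e$ is coprime to both $a$ and $p$. The wild inertia group acts in $\rho'$ through a finite group, which is the wild inertia group of a finite Galois extension. Let $Z$ be its last ramification group. Then $\rho'|_Z$ is a sum of non-trivial characters. By the description preceding \eqref{eq:c}, the inertia group permutes these characters in orbits of length $c$. So each of them has multiplicity at most $(R+S)/c$, and the $Z$-invariants of $\End\rho'$ have dimension at most $(R+S)^2/c$. It follows that
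$$
\Sw(\End\rho')\ge\frac{S}{R+S}\,(R+S)^2\Big(1-\frac1c\Big)=S(R+S)-\frac{RS}{p^e},
$$
since $(R+S)/c=R/p^e$. Subtracting $S^2$ gives the claim.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:jump}.}
Passing to a quotient, we may assume that $i=s$. We may also assume that $e_s\ge1$. Let $\rho$ be an irreducible representation of $Q$, of degree $R$, that is non-trivial on $Q_s$. Since $Q_s$ acts by scalars,
$$
\dim(\End\rho)^{Q_j}=\frac1{|Q_j|}\sum_{\gamma\in Q_j}|\operatorname{tr}\rho(\gamma)|^2\ge R^2\,\frac{|Q_s|}{|Q_j|}=R^2p^{\kappa_{j-1}-\kappa_{s-1}} .
$$
Hence
$$
\Sw(\End\rho)=\sum_{j=1}^s(u_j-u_{j-1})\big(R^2-\dim(\End\rho)^{Q_j}\big)\le R^2\big(u_s-b_sp^{-\kappa_{s-1}}\big).
$$
By Proposition \ref{prop:swan}, the left-hand side is at least $R^2(u_s-u_sp^{-e_s})$. \qed

\section{On one-point stabilizers in characteristic two}\label{stab}

From now on $p=2$.

\subsection{The genus of a big action}
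Suppose that a $2$-group $Q$ fixes $P$, that $\cX/Q$ is rational, and that $\{P\}$ is the only short orbit. Then $2g=m-2^\kappa+1$. By \eqref{eq:m},
\begin{equation}\label{eq:genus}
2g=\sum_{i=1}^s(2^{\kappa_i}-2^{\kappa_{i-1}})(u_i-1),
\end{equation}
and the first $j$ terms add up to $2^{\kappa_j}(u_j-1)-b_j+1$. These hypotheses hold for every \emph{big action}, that is, whenever $g\ge2$ and $|Q|>4g$; see \cite{LM}.

\begin{theorem}\label{thm:big}
In this situation, let $g\equiv2^v\pmod{2^{2v+2}}$ with $v\ge0$. Then $|Q|\le2^{v+3}g$. If moreover $g\ne2^v$, then $|Q|\le4g$.
\end{theorem}
\begin{proof}
If $e_i\ge1$, the $i$-th term of \eqref{eq:genus} has $2$-adic valuation $t_i=\kappa_{i-1}-e_i$, and $t_i\ge e_i$ by \eqref{eq:e}. Some non-zero term has valuation at most $v+1$. For this term $u_i>1$ and $e_i\le v+1$, so $u_s-1\ge2^{-v-1}$. Since $2g\ge2^{\kappa-1}(u_s-1)$, the first claim follows.

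Now assume that $|Q|>4g$, that is, $2g<2^{\kappa-1}$. Then $u_s<2$. If $u_s>3/2$, then $u_s\ge3/2+2^{-e_s}$, while $b_s<2^{\kappa-e_s}$ by Theorem \ref{thm:jump}. This would give $2g>2^\kappa(u_s-1)-b_s>2^{\kappa-1}$. Hence $u_s\le3/2$. So $u_1=1$, and for $i\ge2$ we have $e_i\ge1$ and, again by Theorem \ref{thm:jump},
$$
b_i\le\tfrac32\cdot2^{t_i}.
$$

Put $N=2v+3$, so that $2g\equiv2^{v+1}\pmod{2^N}$. Let $j\ge2$ be the largest index with $t_j<N$. Reducing \eqref{eq:genus} modulo $2^N$ gives
$$
2^{v+1}+b_j-1\equiv2^{\kappa_j}(u_j-1)\pmod{2^N}.
$$
The right-hand side has valuation $t_j+k_j$, and the left-hand side is positive. With $t=\min(N,t_j+k_j)$ we obtain
$$
2^{t_j+1}\le2^t<2^{v+1}+\tfrac32\cdot2^{t_j}.
$$
This gives first $t_j\le v+1$, and then $t\le v+2<N$. Hence $t_j+k_j\le v+2$ and $\kappa_j=t_j+k_j+e_j\le N$. If $j<s$, then $t_{j+1}<\kappa_j\le N$, against the choice of $j$. So $\kappa\le N$ and $2g<2^N$, which forces $g=2^v$.
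\end{proof}

\subsection{Stabilizers with small slopes}
Let $P$ be a wild point. Put $\sigma_0=0$, $\Delta_i=\sigma_i-\sigma_{i-1}$ and $\tau_i=b_i/(n2^{\kappa_{i-1}})$. The definitions and Theorem \ref{thm:jump} give
\begin{equation}\label{eq:tau}
\tau_1=\Delta_1,\qquad\tau_{i+1}=\Delta_{i+1}+2^{-k_i}\tau_i,\qquad\tau_i\le2^{-e_i}\sigma_i .
\end{equation}
Let $F$ be a large real number. An odd prime $\ell$ is called \emph{small} if $\ord_\ell(2)\le F$. Every odd prime $\ell\le F$ is small.

\begin{lemma}\label{lem:half}
If $n$ has no small prime factor and $m/|I|<\frac12(1-2^{-F})$, then $\sigma_s\le\frac12$.
\end{lemma}
\begin{proof}
By \eqref{eq:m} and \eqref{eq:tau}, $m/|I|=\sigma_s-2^{-k_s}\tau_s\ge\sigma_s(1-2^{-k_s-e_s})$. In particular $\sigma_s<1$. If $c_s>1$, then $k_s>F$ by \eqref{eq:c}, and we are done. If $c_s=1$ and $\sigma_s>\frac12$, then $\sigma_s\ge\frac12+2^{-e_s}$. This gives $m/|I|\ge\frac12$, a contradiction.
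\end{proof}

\begin{definition}\label{def:adm}
A wild point is \emph{admissible} if $\sigma_s\le\frac12$, $\kappa\le F^7$, $n$ has no small prime factor, and $c_i\le F^{105}$ for all $i$. We denote by $\cN_\kappa$ the set of values of the integer $m/n$ at all admissible points with $|Q|=2^\kappa$, for all curves and groups.
\end{definition}

The elements of $\cN_\kappa$ have size about $2^\kappa$. The next result shows that they are sparse. It will matter that $1.4^2<2$.

\begin{proposition}\label{prop:count}
Let $F$ be sufficiently large. Then $\cN_\kappa$ is empty for $\kappa\le F$. For every $\kappa$, all elements of $\cN_\kappa$ are at least $2^{\kappa-1}F^{-105}$, and $|\cN_\kappa|\le1.4^\kappa$.
\end{proposition}
\begin{proof}
Put $H=F^{105}$. All $o$-terms refer to $F\to\infty$ and are uniform. Call an index $i$ \emph{dyadic} if $c_i=1$. For a non-dyadic index, $k_i$ is a multiple of $\ord_{c_i}(2)>F$, by \eqref{eq:c}. So there are at most $\kappa/F$ such indices. The index $1$ is non-dyadic, because $\sigma_1=b_1/n<1$. Hence $\kappa>F$ and $m/n\ge(2^\kappa-1)\sigma_1\ge2^{\kappa-1}/H$.

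By \eqref{eq:m}, it remains to count the sequences $(\sigma_i,k_i)_{i\le s}$. From \eqref{eq:tau} and $\sigma_i\le\frac12$ we get
\begin{equation}\label{eq:up}
\Delta_i\le2^{-e_i-1},\quad\text{with strict inequality if }i>1 .
\end{equation}
Also by \eqref{eq:tau}, both $2^{-e_i}$ and $2^{-e_{i+1}}$ are at least $2^{-k_i}\Delta_i$. The denominator of $\Delta_{i+1}$ divides $c_ic_{i+1}2^{\max(e_i,e_{i+1})}$, so
\begin{equation}\label{eq:down}
\Delta_{i+1}\ge H^{-2}2^{-k_i}\Delta_i .
\end{equation}

For a rational number $y\in(0,1)$ with exact denominator $2^e$, put $y^-=y-2^{-e-1}$. Let $a$ be a non-dyadic index. We call $y$ a \emph{candidate} for $a$ if
$$
\sigma_{a-1}\le y^-<\sigma_a<y\qquad\text{and}\qquad2^{-e}\ge H^{-2}2^{-k_a}\Delta_a .
$$
The candidates for $a$ depend only on $\sigma_{a-1}$, $\sigma_a$ and $k_a$. Distinct indices have no candidate in common.

\smallskip
\emph{Step 1: if $i$ is dyadic, then $y=\sigma_i$ is a candidate for a non-dyadic index $a<i$.}
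Here $e=e_i$ and $i>1$. By \eqref{eq:up} we have $0<y^-<\sigma_{i-1}$. So $\sigma_{a-1}\le y^-<\sigma_a$ for some $a<i$. Now $\sigma_a$ lies strictly between $y^-$ and $y$, which are consecutive multiples of $2^{-e-1}$. If $a$ were dyadic, we would have $e_a>e+1$ and $\Delta_a\ge\sigma_a-y^-\ge2^{-e_a}$, contrary to \eqref{eq:up}. Finally $2^{-e}>y-\sigma_a\ge\Delta_{a+1}$, and \eqref{eq:down} gives the last condition.

\smallskip
\emph{Step 2: a non-dyadic index $a$ has at most $(\frac14+o(1))k_a$ candidates.}
If $e\le e_a$, then $y^-$ is a multiple of $2^{-e_a-1}$ in $[\sigma_{a-1},\sigma_a)$. By \eqref{eq:up}, there is at most one candidate of this kind.

If $e>e_a$, then $\Delta_a\ge\sigma_a-y^-\ge2^{-e-1}/c_a$. Thus
$$
H^{-2}2^{-k_a}\Delta_a\le2^{-e}\le2H\Delta_a,
$$
and $e$ lies in an interval of length $k_a+O(\log F)=(1+o(1))k_a$. Each $e$ gives at most one candidate, and it gives one only if the fractional part of $2^{e-1}\sigma_a$ lies in $(\frac14,\frac12)$.

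For $e>e_a$ these fractional parts are periodic in $e$, with period $f=\ord_{c_a}(2)$. Over one period they are the numbers $\xi/c_a$, where $\xi$ runs through a coset of $\langle2\rangle$ in $(\mathbb Z/c_a\mathbb Z)^*$. We have $f>F\ge c_a^{1/105}$, and all positive integers up to $F$ are coprime to $c_a$. By Theorem \ref{thm:bourgain} and the Erd\H os--Tur\'an inequality, a proportion $\frac14+o(1)$ of these numbers lies in $(\frac14,\frac12)$. Since $f\mid k_a$, the claim follows.

\smallskip
\emph{Step 3: encoding.}
We attach two lists to the sequence $(\sigma_i,k_i)$. The first consists of the tuples
$$
\big(a,\ k_a,\ c_a,\ e_a,\ c_a2^{e_a}\sigma_a-\lfloor c_a2^{e_a}\sigma_{a-1}\rfloor\big)
$$
for the non-dyadic indices $a$. By \eqref{eq:up}, all entries are integers in $[0,H]$. So there are at most $2(H+1)^{5\kappa/F}=2^{o(\kappa)}$ possible first lists.

Let $\kappa'$ be the sum of the $k_a$ in the first list. By Step 2 there are at most $N=\lfloor0.251\kappa'\rfloor$ candidates in all. Order them by their index, and then by size. The second list gives, for each candidate $y$, the number $k_i$ if $y=\sigma_i$, and $0$ if $y$ is not a slope. We pad it with zeros to length $N$. By Step 1 its entries add up to $\kappa-\kappa'$. The number of such lists is at most the coefficient of $T^{\kappa-\kappa'}$ in $(1-T)^{-N}$. Evaluating at $T=0.72$ bounds this coefficient by
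$$
0.72^{-(\kappa-\kappa')}\cdot0.28^{-0.251\kappa'}\le1.39^\kappa .
$$

The two lists determine the sequence. Indeed, suppose that the terms before the $i$-th are known. If $i$ is non-dyadic, the first list gives $\sigma_i$ and $k_i$. Otherwise, by Step 1, $\sigma_i$ is the least candidate for an earlier index that exceeds $\sigma_{i-1}$ and has a non-zero entry in the second list. That entry is $k_i$. Hence $|\cN_\kappa|\le2^{o(\kappa)}1.39^\kappa\le1.4^\kappa$.
\end{proof}

\section{On good genera}\label{good}

Fix $v\ge1$ and $L\ge3$. For a large real number $z$ put
$$
x=2z^2,\qquad\Lambda=5\log_2x,\qquad F=\Lambda^{1/7}.
$$
Small primes and the sets $\cN_\kappa$ refer to this $F$. Note that $F^{105}=\Lambda^{15}$.

\begin{definition}
An integer $g$ is \emph{good} (for $z$) if the following conditions hold.
\begin{enumerate}
\item[(G1)] $g\equiv2^v\pmod{2^{2v+2}}$, and $2g\equiv1\pmod\ell$ for every small prime $\ell$.
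\item[(G2)] $g-1=r_1r_2$ for primes $r_1\in[z,1.1z]$ and $r_2\in[1.25z,1.4z]$, with $r_1\equiv3\pmod4$. For $i=1,2$, $\ord_{r_i}(2)>4\Lambda$, and $r_i-1$ has no odd prime factor up to $L$.
\item[(G3)] $g$ is not divisible by $2^k-1$ for any $k\ge2$.
\item[(G4)] $\gcd(2^k-1,\,2g-1+2^j)\le\Lambda^{15}$ for $1\le k\le\Lambda$ and $0\le j\le\Lambda$.
\item[(G5)] Whenever $2^\kappa\le2^{v+3}x$, $0\le j\le\kappa$, $\nu\in\cN_\kappa$ and $\nu'\in\cN_{\kappa-j}\cup\{0\}$, one has
$$
\nu+2^j\nu'\nmid2g-1+2^j\qquad\text{and}\qquad2^\kappa+3\nu\nmid2g+1 .
$$
\end{enumerate}
\end{definition}

By (G2), a good $g$ lies in $[x/2,x]$. By (G1),
\begin{equation}\label{eq:nosmall}
\text{no small prime divides }2g-1+2^j\quad(j\ge0).
\end{equation}

\begin{proposition}\label{prop:good}
There are arbitrarily large $z$ for which a good integer exists.
\end{proposition}
\begin{proof}
Implied constants may depend on $v$ and $L$. Condition (G1) is a single residue class modulo $\Pi$, the product of $2^{2v+2}$ and all the small primes. On this class, $g-1$ is coprime to $\Pi$. Also $\log\Pi\ll F^2\ll(\log z)^{2/7}$.

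We first choose $z$ so as to avoid exceptional zeros, by a device of Maier \cite{Mai}. By Page's theorem \cite[Chapter 14]{Da} there is $c>0$ such that, for every large $Z$, the $L$-functions of the real primitive characters of conductor at most $Z$ have, together, at most one real zero greater than $1-c/\log Z$. Suppose that there is such a zero $\beta>1-c/(2\log Z)$. Then increase $Z$ until $\beta=1-c/(2\log Z)$; by uniqueness, there is still no larger zero. So there are arbitrarily large $Z$ with no real zero greater than $1-c/(2\log Z)$.

For such a $Z$ take $z=\exp((\log Z)^2)$. Then $\Pi=Z^{o(1)}$. By the prime number theorem for progressions \cite[Chapter 20]{Da}, every reduced class modulo $\Pi$ contains $\gg z/(\Pi\log z)$ primes from $[1.25z,1.4z]$.

There are $\gg z/\log z$ primes $r_1\in[z,1.1z]$ that are congruent to $-1$ modulo $4$ and modulo every odd prime $\ell\le L$. Given $r_1$, condition (G1) for $g=r_1r_2+1$ puts $r_2$ in a reduced class modulo $\Pi$. In this class $2r_2\equiv1\pmod\ell$ for the odd primes $\ell\le L$, so $\ell\nmid(r_1-1)(r_2-1)$. Only $O(\Lambda^2)$ primes $r$ have $\ord_r(2)\le4\Lambda$. Hence $\gg x/(\Pi\Lambda^2)$ integers satisfy (G1) and (G2).

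It now suffices to show that each of (G3), (G4) and (G5) fails for only $o(x/(\Pi\Lambda^2))$ integers $g\le x$ satisfying (G1). For these integers, the $2$-adic valuation of $2g-1+2^j$ is at most $v+1$. So, by \eqref{eq:nosmall}, for any $W\ge1$ and $j\ge0$ the number of them with $W\mid2g-1+2^j$ is at most
\begin{equation}\label{eq:ap}
\frac{2^{v+1}x}{\Pi W}+1,
\end{equation}
and it is zero if $W$ has a small prime factor. Recall that $\Pi=x^{o(1)}$.

For (G3), take $j=0$ and $W=2^k-1$. Only $F<k\le\Lambda$ matter, and there are $O(2^{-F}x/\Pi+\Lambda)$ failures.

For (G4), fix $j$ and $k$. Let $W$ run through the divisors of $2^k-1$ that exceed $\Lambda^{15}$ and have no small prime factor. There are $x^{o(1)}$ of them. At most $f$ primes $\ell$ have $\ord_\ell(2)=f$, and they are all congruent to $1$ modulo $f$. So $\sum\ell^{-2/3}\le3f^{-1/3}$ over these primes. As $k$ has $\Lambda^{o(1)}$ divisors, the sum of $\ell^{-2/3}$ over the non-small primes dividing $2^k-1$ is at most $\Lambda^{o(1)}F^{-1/3}=o(1)$. Hence $\sum1/W\le\Lambda^{-5}\sum W^{-2/3}\ll\Lambda^{-5}$. Summing \eqref{eq:ap} over $W$, $j$ and $k$ gives $O(x/(\Pi\Lambda^3))+x^{o(1)}$ failures.

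For (G5), note that $2g+1=2g-1+2^1$. By Proposition \ref{prop:count} and \eqref{eq:ap}, the number of failures is
$$
\ll\sum_{F<\kappa\le\log_2x+v+3}\Lambda\cdot1.96^\kappa\Big(\frac{\Lambda^{15}x}{2^\kappa\Pi}+1\Big)\ll\Lambda^{16}\,0.98^F\,\frac x\Pi+x^{0.98}.
$$
All three bounds are $o(x/(\Pi\Lambda^2))$.
\end{proof}

\section{Automorphism groups in good genus}\label{groups}

Throughout this section $v\ge1$ and $0<\varepsilon\le1$ are fixed, $\eta=\varepsilon/10$ and $L=2/\eta\ge20$. The number $z$ is large in terms of $v$ and $\varepsilon$, and $g$ is good. Furthermore, $\cX$ has genus $g$, and $G\le\aut(\cX)$ has order at least $(4+\varepsilon)g$. Thus
\begin{equation}\label{eq:delta}
0<\delta\le\tfrac12-\eta .
\end{equation}
Any bound for $|G|$ depending only on $\varepsilon$ is a contradiction. By \cite{St} we have $|G|=O(g^4)$, so $|G|\le2^\Lambda$. Our goal is to show that $\cX$ is one of the curves \eqref{eq:family}.

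\subsection{Short orbits}
In \eqref{eq:RH}, a tame short orbit contributes at least $2/3$ and a wild one at least $1$. So \eqref{eq:delta} forces $\bar g=0$ and $1\le t\le3$. If $t\le2$, some short orbit is wild.

If $t=3$, at most one short orbit is wild. We then write $a\le b$ for the orders of two tame stabilizers, chosen as small as possible, and $w$ for the invariant of the third orbit. Then
\begin{equation}\label{eq:three}
\delta=1-\frac1a-\frac1b+w .
\end{equation}
Since tame stabilizers have odd order, $b\le11$ and $\delta\ge2/15$. Moreover, either $(a,b)$ is $(3,3)$ or $(3,5)$, or else all three stabilizers are tame of order less than $42$.

Let $\lambda$ be the greatest common divisor of the lengths of the short orbits. Let $E$ be the least common multiple of the orders of the stabilizers. Then $|G|=\lambda E$. Since all different exponents are even, the Riemann--Hurwitz formula gives $\lambda\mid g-1=r_1r_2$. In particular $\lambda$ is odd, so some stabilizer contains a Sylow $2$-subgroup of $G$.

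We fix a point $P$ in a short orbit whose stabilizer $I=Q\rtimes C$ has this property. If $t=3$, we take $P$ in the third orbit. The symbols $n,m,\kappa,w,\sigma_s$ refer to $P$. If $t=2$, we also fix a point $P'$ in the other short orbit. Its stabilizer is $I'=Q'\rtimes A$, with $A$ cyclic of odd order $a$, and its invariants are $m'$ and $w'$. Then $\delta=w+w'$.

\begin{lemma}\label{lem:cyclic}
Neither $r_1^2$ nor $r_2^2$ divides $|G|$. Hence $\gcd(\lambda,E)=1$, and all Sylow subgroups of $G$ of odd order are cyclic.
\end{lemma}
\begin{proof}
Let $\{r,r'\}=\{r_1,r_2\}$, and suppose that $G$ has a subgroup of order $r^2$. The Riemann--Hurwitz formula gives
$$
2rr'=r^2(2g_0-2)+f(r^2-r)+f'(r^2-1)
$$
with integers $g_0,f,f'\ge0$. As $r'\le1.4r$, we have $f,f'\le5$. Also $r\mid f'$, so $f'=0$. Then $2r'/r$ is within $5/r$ of an integer. This is impossible, since $2r'/r$ lies in $[1.4,1.8]\cup[2.2,2.8]$. Finally, for a prime not dividing $\lambda$, a Sylow subgroup of $G$ lies in a stabilizer.
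\end{proof}

Consequently, every chief factor of $G$ is a $2$-group, a group of prime order, or one of the simple groups of Theorem \ref{thm:thin}.

\begin{lemma}\label{lem:chief}
If a prime $r$ divides $\lambda$, then $G$ has a chief factor of order $r$.
\end{lemma}
\begin{proof}
Otherwise $r$ divides the order of a non-abelian chief factor $T$. As $r$ is large, $T\not\cong J_1$. If $T$ is $\SL(2,2^k)$ or $\Sz(2^k)$, then $k\le\Lambda$ and $r\mid2^{4k}-1$, against (G2). So $T\cong\PSL(2,\ell)$ for a prime $\ell\ge r$. Then $|G|\ge r^3/3$, so $\delta=O(1/r)$ and $t\le2$.

Let $\bar G=G/N$ be the image of $G$ in $\aut(T)=\PGL(2,\ell)$. The curve $\cX/N$ has genus at least $2$, because $T$ does not act faithfully on a rational or elliptic curve in characteristic two. Denote its invariants by bars. Then $0<\bar\delta\le\delta$. The group $\bar I$ lies between a Sylow $2$-subgroup of $\bar G$ and its normalizer. So it is either $\mathrm{Alt}_4$ or a dihedral group of order $2^k\ge4$. We have $\bar\delta\ge\bar w$ if there is a second wild orbit. Otherwise $\bar\delta=\bar w-1/\bar a$ for an odd $\bar a\ge1$.

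If $\bar I\cong\mathrm{Alt}_4$, then $12\bar w$ is an integer and $\bar w\ge1/6$. This gives $\bar\delta\ge1/60$. If $\bar I$ is dihedral, then $\bar w\ge1/2$, so $\bar\delta\ge1/6$ unless $\bar\delta=\bar w-1$. In that case $\bar\delta>0$ forces the last upper jump to exceed $1$. This jump is then at least $3/2$, since the irreducible representations of $\bar I$ have degree at most $2$. By \eqref{eq:w}, $\bar\delta\ge\max(2^{-k},\frac14-2^{1-k})\ge\frac18$. In every case we contradict $\delta=O(1/r)$.
\end{proof}

\begin{proposition}\label{prop:lambda}
We have $\lambda=1$, that is, $|G|=E$.
\end{proposition}
\begin{proof}
Suppose that a prime $r$ divides $\lambda$. Let $D$ be the centralizer of a chief factor of order $r$. Then $G/D$ is cyclic, of order $d$ dividing $r-1$. By Lemma \ref{lem:sylow}(i), $D$ has a quotient of order $r$. As $r\nmid E$, this quotient defines an unramified cover of $\cY=\cX/D$. Therefore $\cY$ is not rational. By (G2), every odd prime factor of $d$ exceeds $L$.

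Suppose for a moment that $d$ is a power of $2$ and that at most one short orbit is wild. Then $\cY\to\cX/G$ is a cyclic $2$-cover of positive genus, ramified only under $P$. Its last upper jump is at least $3$ if $d=2$, and at least $2$ if $d\ge4$. By \eqref{eq:w}, under these assumptions
\begin{equation}\label{eq:star}
w\ge1,\qquad\sigma_s\ge2,\qquad\text{and }\sigma_s\ge3\text{ if }d=2 .
\end{equation}

\emph{Case $t=3$.} As $a,b\le11<L$, Lemma \ref{lem:tame} shows that $d$ is a power of $2$. Then \eqref{eq:star} and \eqref{eq:three} contradict \eqref{eq:delta}.

\emph{Case $t=2$.} A tame cyclic cover of $\PP^1$ with two branch points is rational. So $d$ is even and $\sigma_s\ge1$.

Let $P'$ be tame. Then $w<1$, so $d$ has an odd prime factor, by \eqref{eq:star}. This factor divides both $n$ and $a$. Hence $\delta\ge\frac12-\frac1{2n}-\frac1a>\frac12-\eta$, a contradiction.

Let $P'$ be wild. Then $w,w'<\frac12$. By \eqref{eq:w}, $\kappa=1$ and the only slope at each of $P$ and $P'$ is $1$. So $\delta=1-\frac1{2n}-\frac1{2a}$. By \eqref{eq:delta} and symmetry, we may assume that $a=1$ and $3\le n\le1/(2\eta)$. Then $|G|=2n\lambda$ and $r_1r_2=\lambda(n-1)/2$, so $n=3$ and $\lambda=r_1r_2$. The subgroup $G_0$ of index $2$ has order $3r_1r_2$. It is cyclic, because none of these three primes is congruent to $1$ modulo another. But $\cX\to\cX/G_0$ has exactly one branch point, which is impossible.

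\emph{Case $t=1$.} Here $|G:I|=\lambda$. By Lemmas \ref{lem:cyclic} and \ref{lem:chief}, a non-abelian chief factor would have order prime to $\lambda$, and so would be covered by the solvable group $I$. Hence $G$ is solvable. Also $G^{\ab}$ is a $2$-group, and $I$ maps onto it. So $n=1$, by Lemma \ref{lem:sylow}(ii). Now \eqref{eq:star} applies, and
$$
\delta=w-1\ge\frac{\sigma_s-1}2-2^{1-\kappa}\ge\frac12-2^{1-\kappa}.
$$
Thus $2^\kappa\le2/\eta$. So $(g-1)/\lambda=2^{\kappa-1}\delta$ is bounded, which gives $\lambda=r_1r_2$. We may therefore take $r=r_1\equiv3\pmod4$. Then $d=2$ and $\sigma_s\ge3$, so $\delta\ge1-2^{1-\kappa}$. This forces $\kappa=1$. But then $|G|=2(g-1)$, a contradiction.
\end{proof}

\subsection{One or three short orbits}

\begin{proposition}\label{prop:two}
$G$ has exactly two short orbits.
\end{proposition}
\begin{proof}
If $t=1$, then $G=I$, and $n=1$ by Lemma \ref{lem:tame}. This contradicts Theorem \ref{thm:big} and (G1).

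Let $t=3$. Since $|G|=E$ is large, $(a,b)$ is $(3,3)$ or $(3,5)$. The index $|G:I|$ divides $15$ and is coprime to $n$.

\emph{Case $(3,5)$.} Here $w<1/30$. Suppose that $Q$ acts non-trivially on the cosets of $I$. This permutation representation of $I$ has Swan conductor at least $1$ and at most $14\sigma_s$. So $w\ge\frac1{28}-\frac1{|I|}>\frac1{30}$, a contradiction.

Hence $Q$ is the unique Sylow $2$-subgroup of the core of $I$, and it is normal in $G$. All Sylow subgroups of $G/Q$ are cyclic, so $G$ is solvable. By Lemma \ref{lem:tame}, the odd part of $|G^{\ab}|$ divides $15$, and its prime factors divide $n$. So $I$ maps onto $G^{\ab}$, and Lemma \ref{lem:sylow}(ii) gives $n\mid15$. Then $w<1/30$ and \eqref{eq:w} give $\kappa\le1$. Thus $|G|$ is bounded, a contradiction.

\emph{Case $(3,3)$.} Here $w<1/6$ and $2g-2=|G|/3+|G:I|(m-1)$. If $3\mid n$, then $G=I$, and $n=3$ by Lemma \ref{lem:tame}. So $2g-1=2^\kappa+m$ with $3\mid m$, against (G1). Therefore $3\nmid n$, $|G:I|=3$, and
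\begin{equation}\label{eq:333}
2g+1=n\big(2^\kappa+3m/n\big).
\end{equation}

If $\kappa=0$, then $|G|$ is odd and $C$ is normal of index $3$. Since $n=2g+1\equiv2\pmod3$, some prime $\ell\equiv2\pmod3$ divides $n$. The Sylow $\ell$-subgroup is then central. So $\ell$ divides $|G^{\ab}|$, contrary to Lemma \ref{lem:tame}.

Thus $P$ is wild. By \eqref{eq:333} and \eqref{eq:nosmall}, $n$ has no small prime factor. As $m/|I|<\frac16+\frac1{|I|}$, Lemma \ref{lem:half} gives $\sigma_s\le\frac12$. By \eqref{eq:c} and (G4), $P$ is admissible. Since $2^\kappa\le2g+1$, equation \eqref{eq:333} contradicts (G5).
\end{proof}

\subsection{Two short orbits}
Now $|G|=2^\kappa\lcm(n,a)$. Since $|I\cap A|$ divides $\gcd(n,a)$, we have $G=IA$. By Lemma \ref{lem:tame}, both $C$ and $A$ map onto the odd part of $G^{\ab}$. So $I$ maps onto $G^{\ab}$. The Riemann--Hurwitz formula reads
\begin{equation}\label{eq:twoorbits}
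2g-2=|G:I|\,(m-1)+|G:I'|\,(m'-1).
\end{equation}

\begin{lemma}\label{lem:factor}
Either $G$ is solvable, and we put $n_1=n$ and $a_1=a$; or
$$
n=(q-1)n_1,\qquad a=(q+1)a_1,\qquad\gcd(n_1a_1,q^2-1)=1
$$
for some $q=2^k\ge4$. In both cases $n_1\mid a_1$, and $n_1=a_1$ if $|G^{\ab}|$ is odd.
\end{lemma}
\begin{proof}
Let $T$ be a non-abelian chief factor, and let bars denote images in $\aut(T)$. As $\bar G/T$ is cyclic, $\bar G=\bar IT$. So a maximal subgroup of $\bar G$ containing $\bar I$ does not contain $T$. The action on its cosets is faithful and primitive, of odd degree. The abelian group $\bar A$ is transitive, hence regular. Since $\bar G=\bar I\bar A$, the point stabilizer is $\bar I$ itself.

In Theorem \ref{thm:jones}, the only groups of odd degree whose point stabilizer is an extension of a $2$-group by a cyclic group of odd order are the groups $\SL(2,q)$, $q=2^k\ge4$, of degree $q+1$. Hence $\bar G=T\cong\SL(2,q)$, with $|\bar C|=q-1$ and $|\bar A|=q+1$.

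Two non-abelian factors in a chief series would give a quotient $\SL(2,q)\times\SL(2,q')$ of $G$, whose Sylow $3$-subgroups are not cyclic. So the kernel $N$ of $G\to\bar G$ is solvable. Its order is coprime to $q^2-1$, by Lemma \ref{lem:sylow}(iii). This gives the second alternative, with $n_1=|C\cap N|$ and $a_1=|A\cap N|$. If $G$ is solvable, put $N=G$.

Let $\ell$ be an odd prime dividing $|N|$. Then $G$ has a chief factor of order $\ell$, and $C$ or $A$ contains a Sylow $\ell$-subgroup $S$ of $G$. If $C$ does, then $S$ embeds in $G^{\ab}$ by Lemma \ref{lem:sylow}(ii), so $|S|$ divides $a$. Hence $n_1\mid a_1$. If $|G^{\ab}|$ is odd, then $A$ maps onto $G^{\ab}$, and the same argument gives $a_1\mid n_1$.
\end{proof}

\begin{proposition}\label{prop:unequal}
We have $n_1\ne a_1$.
\end{proposition}
\begin{proof}
Assume that $n_1=a_1$, and write $|Q'|=2^{\kappa-j}$.

If $G$ is not solvable, then $|G:I|=q+1$, $|G:I'|=2^j(q-1)$ and $q-1\mid m$. So \eqref{eq:twoorbits} gives $2g-2\equiv-2\pmod{q-1}$, against (G3).

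If $G$ is solvable, then $n=a$ and $G=I$. Now \eqref{eq:twoorbits} becomes
\begin{equation}\label{eq:fixed}
2g-1+2^j=n\big(m/n+2^jm'/n\big).
\end{equation}
If $n=1$, then $P'$ is wild and $\delta\ge1-2^{1-\kappa}$, which gives $|G|=2$. So $n>1$. By \eqref{eq:nosmall}, $n$ has no small prime factor, and in particular $n>F$. Therefore
$$
\frac m{|I|}+\frac{m'}{|I'|}\le\delta+\frac2F\le\frac12-\frac\eta2 .
$$
By Lemma \ref{lem:half}, \eqref{eq:c} and (G4), the point $P$ is admissible, and so is $P'$ if it is wild. Thus $m/n\in\cN_\kappa$ and $m'/n\in\cN_{\kappa-j}\cup\{0\}$.

If $P'$ is wild, then $2g-1\ge m\ge2^\kappa-1$. If $P'$ is tame, then $\cX/Q$ is rational and $\{P\}$ is the only short orbit of $Q$, so Theorem \ref{thm:big} applies. In both cases $2^\kappa\le2^{v+3}x$. Hence \eqref{eq:fixed} contradicts (G5).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:class}.}
We may assume that $\varepsilon\le1$. Take the good genera given by Proposition \ref{prop:good}. For large $z$ the prime factors of $2^{v+1}+1$ are small, so they do not divide $g$.

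By Lemma \ref{lem:factor} and Proposition \ref{prop:unequal}, $a\ge3n$ and $|G^{\ab}|$ is even. So $\sigma_s\ge1$. Suppose that $\kappa\ge2$. Then $w\ge\frac12$ by \eqref{eq:w}, so $P'$ is tame and $a\le1/\eta$. Moreover
$$
\delta=w-\frac1a\ge\frac12+\frac1n\Big(\frac16-2^{1-\kappa}\Big),
$$
which gives $\kappa\le3$. Then $|G|\le8a^2$ is bounded, a contradiction.

Hence $\kappa=1$. So $G$ is solvable, $n\mid a$, and the cyclic group $A$ has index $2$. One can now conclude with \cite[Theorem 1.2]{Ti}; we include the short direct argument.

Write $A=A^+\times A^-$, where $Q$ centralizes $A^+$ and inverts $A^-$. The two factors have coprime orders. The group $C$ lies in $A^+$ and maps onto the odd part of $G^{\ab}$, so $C=A^+$. Thus $G\cong C_n\times D_h$, where $h=a/n\ge3$ is coprime to $n$. The point $P'$ is tame, since otherwise $G=I'$ would be abelian. So $\delta=\frac{\sigma_1}2-\frac1{2n}-\frac1a$, where $\sigma_1$ is an odd integer. This forces $\sigma_1=1$ and $2g=h(n-1)$. In particular $n\ge3$.

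The same computation shows that $\cX/C$ is rational. Choose a coordinate on it so that $D_h$ is generated by $X\mapsto\zeta X$ and $X\mapsto1/X$, with $\zeta$ of order $h$. The Kummer cover $\cX\to\cX/C$ is totally ramified over $0$, $\infty$ and the $h$-th roots of unity, and is unramified elsewhere. As $C$ is central, the Kummer exponents are constant modulo $n$ along the orbits of $D_h$. So $\cX$ has an equation $Y^n=X^\alpha(X^h+1)^\beta$, with $\gcd(\beta,n)=1$ and $2\alpha+\beta h\equiv0\pmod n$. After changing the Kummer generator we may take $\beta=2$ and $\alpha=-h$. This is \eqref{eq:family}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.}
The lower bound comes from known curves.
\begin{itemize}
\item If $g$ is even, take $Y^{g+1}=(X^2+X)/(X^2+X+1)$. It has genus $g$, and the translations of $X$ by $\mathbb F_4$ lift to it. So it has at least $4(g+1)$ automorphisms.
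\item If $3\mid g$, take $Y^4+Y=X^n$ with $n=2g/3+1$. It has genus $g$ and at least $12n=8g+12$ automorphisms.
\item If $\gcd(g,6)=1$, take $\cX_{3,g}$. It has genus $g$ and at least $6g$ automorphisms.
\end{itemize}

Now let $g$ be as in Theorem \ref{thm:class}, with $\varepsilon=2^{1-v}$. The curve $\cX_{2^{v+1}+1,\,g/2^v}$ has genus $g$ and at least $(4+\varepsilon)g$ automorphisms. Conversely, a curve of genus $g$ with at least that many automorphisms is some $\cX_{n,h}$, and its full group has order $4g+2h$. Since $h$ is an odd divisor of $g$, we have $h\le g/2^v$. So $h=g/2^v$ and $n=2^{v+1}+1$. Letting $v\to\infty$ gives the value of the lower limit. \qed

\section{Some remarks on Oort's question}\label{remarks}

\begin{rem}
One cannot take $g-1$ prime in Theorem \ref{thm:class}. Let $g-1>3$ be prime. If $g-1\equiv2\pmod3$, then $3\mid g$ and $\mu(g)\ge8g+12$. If $g-1\equiv1\pmod3$, consider the genus two curve $Y^2+Y=1/(X^3+1)$. Its automorphism of order $6$ has an eigenvector on the $(g-1)$-torsion of the Jacobian. The corresponding unramified cover has genus $g$ and at least $6(g-1)$ automorphisms. It is a $(g-1)$-curve in the sense of \cite[Section 5]{AS}.
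\end{rem}

By Theorem \ref{thm:main}, a polynomial as in Oort's first question must be $4T+c$ with $c\ge4$. It therefore exists if and only if $\mu(g)-4g$ does not tend to infinity. The next result shows that this difference does tend to infinity outside a very thin set.

\begin{proposition}
Let $p=2$. For every $c$, the number of $g\le x$ with $\mu(g)\le4g+c$ is at most $\exp\big(O_c((\log\log x)^2)\big)$.
\end{proposition}
\begin{proof}
We may assume that $c\ge3$. For such a $g$, the curves \eqref{eq:family} show that
$$
\gcd(h,\,2g/h+1)>1\quad\text{for every odd divisor $h>c$ of $g$.}
$$
If $\ell$ is an odd prime and $\ell^{k+1}\mid g$, this gives $\ell^k\le c$. So $g=2^vg_0\ell_1\cdots\ell_k$, where $g_0$ is bounded and $c<\ell_1<\dots<\ell_k$ are primes.

Taking $h=\ell_i$ gives $2g/\ell_i\equiv-1\pmod{\ell_i}$. Taking $h=\ell_i\ell_j$ with $i<j$ then shows that one of these two primes is congruent to $1$ modulo the other. So $\ell_j\equiv1\pmod{\ell_i}$. Hence $\ell_j>\ell_1\cdots\ell_{j-1}$, and $k=O(\log\log x)$. Moreover $\ell_j$ divides $2^{v+1}g_0\ell_1\cdots\ell_{j-1}+1$. There are thus $O(\log x)$ choices for $v$ and for each $\ell_j$ in turn.
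\end{proof}

We expect these sets to be finite, so that no polynomial $M_2$ exists, but we have not proved this.

\end{document}
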